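# Complete Tests of the Standard Model in $B\to K^{(*)}\ell^+\ell^-$ for Arbitrary Long-Distance Contributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what $B\to K^{(*)}\ell^+\ell^-$ decays can say about short-distance physics when nothing is assumed about the charm loop. For a bin of any width and position, we reduce the question to one inequality for $3\times3$ matrices built from the angular coefficients and the local form factors. We prove that it is necessary and sufficient. It bounds $|C_{10}|$ from both sides and gives a formula for $|C_{10}|$ with a rigorous binning error. Data that satisfy it strictly can be reproduced by an amplitude that is also analytic and obeys the crossed-channel unitarity bound. We further derive the optimal tests of $C_9$ that follow from smeared values of the long-distance amplitude, or from a bound on its size. The results are applied to the Standard Model and to theories with and without wrong-chirality operators, with closed expressions at large dilepton mass.

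## I. Introduction

The transition $b\to s\ell^+\ell^-$ is absent at tree level in the Standard Model (SM), so heavy new particles can change it appreciably. Burdman [1] showed that at large dilepton mass the rate and forward-backward asymmetry of $B\to K^*\ell^+\ell^-$ discriminate among such theories, including those with wrong-chirality operators. He used heavy quark symmetry for the form factors and perturbation theory for the charm loop. This program was later based on an operator product expansion [2] and extended to the full angular distribution [3].

The charm loop remains the main obstacle. At large $q^2$ the expansion does not describe the charmonium resonances locally, and their effect is estimated with models [4]. At small $q^2$ the nonlocal amplitude is expanded in a truncated series constrained by analyticity and unitarity [5], or is parametrized and fitted. With standard hadronic inputs, LHCb finds a shift in $C_9$ of about $4\sigma$ [6]. Its interpretation depends on the freedom given to the nonlocal amplitude [7–9].

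Three kinds of statement are known to be independent of any such parametrization. The angular coefficients obey positivity bounds and, at fixed $q^2$, one algebraic relation [10,11], but these contain no Wilson coefficient. Das, Mandal and Sinha [12], whose work is the closest to ours, used the fact that the photon couples only to the vector lepton current to eliminate the nonlocal terms. Their relations are nonlinear and hold at fixed $q^2$, so they need not survive integration over a bin. Finally, Jüttner [13] proposed to compare smeared data with smeared lattice amplitudes, through interference terms and the positivity of a variance.

In this paper we find all the constraints that survive in a finite bin when the nonlocal amplitude is arbitrary. The answer is Eq. (10). Couplings that violate it cannot be rescued by any charm loop, and for couplings that satisfy it we construct an amplitude that reproduces the data. To our knowledge, neither this criterion nor the resulting two-sided limits on the axial couplings have been given before. They require no heavy quark expansion and no quark-hadron duality.

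Sec. II fixes the operator basis and the assumptions. In Sec. III we prove the criterion and extend it to cases where something is known about the nonlocal amplitude. Sec. IV gives its consequences in the SM and beyond, and Sec. V contains our conclusions.

## II. Short Distance Structure

The effective Hamiltonian is

$$H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\sum_i\left(C_iO_i+C_i'O_i'\right),\tag{1}$$

with the semileptonic operators

$$O_9=\frac{\alpha}{4\pi}(\bar s\gamma_\mu b_L)(\bar\ell\gamma^\mu\ell),\qquad O_{10}=\frac{\alpha}{4\pi}(\bar s\gamma_\mu b_L)(\bar\ell\gamma^\mu\gamma_5\ell).\tag{2}$$

These are called $O_8$ and $O_9$ in [1]. A prime denotes the opposite quark chirality. The sum also contains dipole and four-quark operators, with arbitrary coefficients. We make two assumptions: scalar and tensor semileptonic operators are absent, and QED is treated at lowest order.

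Dipole and four-quark operators then produce the leptons through one photon, which has a vector coupling. Label the $K^*$ polarizations $0,\parallel,\perp$ by $j=1,2,3$. The amplitudes for left- and right-handed leptons are

$$A_j^{L,R}=\mathcal V_j(q^2)\mp C_{(j)}F_j(q^2),\qquad C_{(1)}=C_{(2)}=C_-,\quad C_{(3)}=C_+,\tag{3}$$

where $C_\pm=C_{10}\pm C_{10}'$. The complex functions $\mathcal V_j$ contain $C_7^{(\prime)}$, $C_9^{(\prime)}$ and every nonlocal effect, including resonances and rescattering. The $F_j$ contain only local form factors [14]:

$$\begin{aligned}
F_1&=-\frac{\mathcal N}{2m_{K^*}\sqrt{q^2}}\left[(m_B^2-m_{K^*}^2-q^2)\,m_+A_1-\frac{\lambda A_2}{m_+}\right],\\
F_2&=-\sqrt2\,\mathcal N m_+A_1,\qquad F_3=\mathcal N\sqrt{2\lambda}\,\frac{V}{m_+}.
\end{aligned}\tag{4}$$

Here $m_+=m_B+m_{K^*}$, $\lambda=\lambda(m_B^2,m_{K^*}^2,q^2)$ is the Källén function, $\beta^2=1-4m_\ell^2/q^2$, and

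$$\mathcal N^2=\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2\,q^2\sqrt\lambda\,\beta}{3\cdot2^{10}\pi^5m_B^3}.$$

At large $q^2$ the form factors are available from lattice QCD [15]. We regard the $F_j$ as known and the $\mathcal V_j$ as unknown.

## III. Exact Constraints on $B\to K^{(*)}\ell^+\ell^-$

### A. $B\to K^*\ell^+\ell^-$

With $M^\pm_{jk}=A_j^LA_k^{L*}\pm A_j^RA_k^{R*}$, the angular coefficients of [14] are

$$\begin{aligned}
J_{2c}&=-\beta^2M^+_{11}, & 2J_{2s}-J_3&=\beta^2M^+_{22}, & 2J_{2s}+J_3&=\beta^2M^+_{33},\\
J_4&=\tfrac{\beta^2}{\sqrt2}\,{\rm Re}\,M^+_{12}, & J_8&=\tfrac{\beta^2}{\sqrt2}\,{\rm Im}\,M^+_{13}, & J_9&=-\beta^2\,{\rm Im}\,M^+_{23},\\
J_7&=\sqrt2\beta\,{\rm Im}\,M^-_{12}, & J_5&=\sqrt2\beta\,{\rm Re}\,M^-_{13}, & J_{6s}&=2\beta\,{\rm Re}\,M^-_{23}.
\end{aligned}\tag{5}$$

For massless leptons these nine functions are the whole P-wave distribution. We do not use the additional $O(m_\ell^2/q^2)$ information in $J_{1s}$ and $J_{1c}$.

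Choose a bin and three real weights $g_j(q^2)$, nonzero almost everywhere and such that the integrals below converge. The simplest choice is $g_j=1$. Weighted coefficients can be measured by the method of moments [16]. We collect the data in a real symmetric matrix $S$ and a real antisymmetric matrix $T$:

$$\begin{aligned}
S_{jk}&=\int dq^2\,\frac{g_jg_k}{\beta^2}\begin{pmatrix}-J_{2c}&\sqrt2J_4&\sqrt2J_8\\ \sqrt2J_4&2J_{2s}-J_3&-J_9\\ \sqrt2J_8&-J_9&2J_{2s}+J_3\end{pmatrix}_{jk},\\
T_{jk}&=\int dq^2\,\frac{g_jg_k}{2\beta}\begin{pmatrix}0&\sqrt2J_7&-\sqrt2J_5\\ -\sqrt2J_7&0&-J_{6s}\\ \sqrt2J_5&J_{6s}&0\end{pmatrix}_{jk}.
\end{aligned}\tag{6}$$

The complex square-integrable functions on the bin form a *real* Hilbert space with product $(x,y)={\rm Re}\int dq^2\,xy^*$. With $\xi=(1,1,i)$, define

$$u_j=i\sqrt2\,\xi_jg_j\mathcal V_j,\qquad a_j=\sqrt2\,\xi_jg_jC_{(j)}F_j,\tag{7}$$

and the real matrices

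$$P_{jk}=(u_j,u_k),\qquad \Phi_{jk}=(a_j,a_k),\qquad X_{jk}=(u_j,a_k).\tag{8}$$

The matrix $\Phi$ is fixed by $C_\pm$ and the form factors. The integrands in (6) equal $g_jg_k{\rm Re}(\xi_j\xi_k^*M^+_{jk})$ and $g_jg_k{\rm Im}(\xi_j\xi_k^*M^-_{jk})$. Inserting (3) gives

$$S=P+\Phi,\qquad T=X-X^T.\tag{9}$$

We can now state the main result, writing $M\succeq0$ for a positive semidefinite matrix.

*For given $C_\pm$ and $F_j$, there exist vector amplitudes $\mathcal V_j$ that reproduce $S$ and $T$ if and only if*

$$\boxed{\,Q(t)\equiv S-\Phi+itT+t^2\Phi\succeq0\quad\text{for all real }t.\,}\tag{10}$$

Taking the discriminant of $w^\dagger Q(t)w$, and noting that $w^\dagger Tw$ is imaginary, gives the equivalent form

$$\left|w^\dagger(S-2\Phi+T)w\right|\le w^\dagger Sw\qquad\text{for all }w\in\mathbb C^3.\tag{11}$$

**Necessity.** The matrix $K=\begin{pmatrix}P&X\\X^T&\Phi\end{pmatrix}$ is the Gram matrix of the six functions (7), so $K\succeq0$. Its expectation value in the vector $(w,itw)$ is $w^\dagger Q(t)w$.

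**Sufficiency.** Set $P=S-\Phi$. We first need a real $X$ with $X-X^T=T$ and $K\succeq0$. This algebraic step is a version of the matrix Fejér–Riesz theorem, or of Ando's theorem on the numerical radius [17]. We prove it directly.

As $K$ runs over the real positive semidefinite $6\times6$ matrices, the triples $(P,\Phi,X-X^T)$ fill a convex cone. The cone is closed, because the triple determines ${\rm Tr}\,K$ and hence bounds $K$. Suppose our triple lies outside it. Then some linear functional

$$\mathcal L={\rm Tr}\,W_1P+{\rm Tr}\,W_2\Phi+{\rm Tr}\,N^TT\tag{12}$$

is negative on our triple and nonnegative on the cone. Here $W_{1,2}$ are real symmetric and $N$ is real antisymmetric.

On the cone, $\mathcal L={\rm Tr}\,WK$ with $W=\begin{pmatrix}W_1&N\\N^T&W_2\end{pmatrix}$, so $W\succeq0$. Adding a small multiple of the identity to $W_1$ makes it invertible and keeps $\mathcal L<0$. The Schur complement $Z=W_2-N^TW_1^{-1}N$ is then positive semidefinite.

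Let $e_r$ be orthonormal eigenvectors of the Hermitian matrix $W_1^{-1/2}\,iN\,W_1^{-1/2}$, with eigenvalues $t_r$. The vectors $w_r=W_1^{1/2}e_r$ satisfy

$$\sum_rw_rw_r^\dagger=W_1,\qquad\sum_rt_rw_rw_r^\dagger=iN,\qquad\sum_rt_r^2w_rw_r^\dagger=N^TW_1^{-1}N.\tag{13}$$

Hence $\mathcal L=\sum_rw_r^\dagger Q(t_r)w_r+{\rm Tr}\,Z\Phi\ge0$ by (10). This is a contradiction, so $X$ exists.

It remains to construct the amplitude. Let $\Phi^+$ be the pseudoinverse of $\Phi$. From $K\succeq0$ we have $X\Phi^+\Phi=X$ and $D\equiv P-X\Phi^+X^T\succeq0$. Take three orthonormal functions $n_k$ orthogonal to all the $a_j$, and set

$$u_j=\sum_k(X\Phi^+)_{jk}\,a_k+\sum_k(D^{1/2})_{jk}\,n_k.\tag{14}$$

Then $(u_j,u_k)=P_{jk}$ and $(u_j,a_k)=X_{jk}$. Solving (7) for $\mathcal V_j$ completes the proof.

Two values of $t$ give familiar statements. At $t=0$, Eq. (10) says that the axial rate cannot exceed the total rate. At $t=1$ the matrix $\Phi$ drops out, leaving the positivity behind the bounds of [10,11]. The other values of $t$ tie the asymmetries to the couplings. For fixed $w$ and $t$ the constraint is linear in the data and in $\Phi$, so errors propagate linearly.

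By linearity, (10) also holds for the sum of $B$ and $\bar B$ decays. For real couplings it remains sufficient for this sum, since both decays can be given the same $\mathcal V_j$. Disjoint bins give independent conditions. The proof does not require the $F_j$ to be real or the integration to be over one variable. It therefore covers a $K^*$ of finite width, if P-wave $B\to K\pi$ form factors are used and the $K\pi$ mass is integrated over.

### B. Analyticity and Unitarity

The amplitude (14) need not be analytic, and one might expect analyticity to strengthen (10). The following statement limits this possibility.

*Let $\mathcal D$ be a convex family of amplitudes $u=(u_1,u_2,u_3)$ that is dense in the Hilbert space norm. If $\Phi$ and all the $Q(t)$ are positive definite, some member of $\mathcal D$ reproduces $S$ and $T$ exactly.*

To prove it, note that $Q(t)/(1+t^2)$ is continuous and tends to $\Phi$ at infinity. Hence $Q(t)\succeq\delta(1+t^2)$ for some $\delta>0$. Applying the algebraic step above to $(P-\delta,\Phi-\delta,T)$ gives an $X$ for which $K\succeq\delta$. The corresponding solution $u^*$ and the $a_j$ are then six linearly independent functions. The products of a variation of $u$ with these six can be chosen freely, so the map $u\mapsto(S,T)\in\mathbb R^9$ has a surjective derivative at $u^*$.

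Choose a nine-dimensional simplex with $u^*$ in its interior, in a plane along which this derivative is invertible. By the implicit function theorem, the simplex still contains a solution after any sufficiently small displacement of its vertices. Move the vertices into $\mathcal D$. The solution then belongs to $\mathcal D$ by convexity. For $m$ disjoint bins the same argument applies in dimension $9m$.

We apply this, with $g_j=1$, to the framework of [5], in which

$$\mathcal V_j=\mathcal V_j^{\rm local}+k_j(q^2)\,\hat H_j(z).\tag{15}$$

The variable $z$ maps the $q^2$ plane, cut above $4m_D^2$, to the unit disk, where $\hat H_j$ is analytic. The known factors $k_j$ are continuous and nonzero apart from finitely many zeros and power singularities. Three kinds of input are imposed:

1. Values at finitely many points, such as the $J/\psi$ and $\psi(2S)$ residues.
2. Agreement, within errors, with a light-cone calculation on a compact spacelike interval.
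3. A unitarity bound on the integral of $|\hat H_j|^2$ over the arc $q^2\ge m_+^2$ of the unit circle.

Start from any $\hat H_j$ that has a finite rate in the bins, satisfies input 1, and satisfies inputs 2 and 3 without saturating them. Add $r(z)p_j(z)$. Here $r$ is a fixed polynomial that vanishes at the points of input 1 and makes $k_jr$ bounded in the bins. The $p_j$ are arbitrary complex polynomials with $|p_j|<\delta'$ on the interval and on the arc. For small $\delta'$ this convex family respects all three inputs.

The family is also dense. The images of the union of the closed bins, of the interval and of the arc are disjoint compact sets. Their union has no interior and has a connected complement. By Mergelyan's theorem [18], every continuous function on such a set is a uniform limit of polynomials. Thus $p_j$ can approximate any continuous function on the bins while approximating zero on the other two sets. Since $k_jr\ne0$ almost everywhere, density follows.

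Inputs 1–3 therefore exclude no couplings for which (10) holds strictly, whatever the value of $C_9$. Any such exclusion comes from truncating the series or from a further assumption. It was already known that a bound on an arc does not control the truncation error [19], and our result identifies the constraint that remains. The argument does not apply to the bounds on the whole circle proposed in [19], which supply information on the size of the amplitude.

### C. Partial Knowledge of the Vector Amplitude

A shift of $C_9$ can be absorbed into $\mathcal V_j$, so testing $C_9$ requires quantitative input. We give the optimal test for two kinds of input.

Suppose first that finitely many smeared values of the $\mathcal V_j$ are known, with kernels supported in the bin. Smeared amplitudes are the target of current lattice methods [13,20]. More precisely, let the projections of the $u_j$ on a finite-dimensional subspace $E$ be known as functions of $C_7^{(\prime)}$ and $C_9^{(\prime)}$. Form $Q_E(t)$ from the projections of $u_j$ and $a_j$, using (8)–(10). The products (8) split into contributions from $E$ and from its orthogonal complement, and the proof of Sec. III A applies to the complement. The couplings are therefore allowed if and only if

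$$Q(t)-Q_E(t)\succeq0\quad\text{for all real }t.\tag{16}$$

For a single kernel, the diagonal entries at $t=0$ express the positivity of the variance used in [13]. Eq. (16) completes that test to a necessary and sufficient one.

Suppose instead that we have a reference amplitude $\mathcal V^0_j$, for instance the local terms plus a calculated charm loop, with corresponding $u_j^0$. The size of the remainder is

$$\varepsilon^2=2\sum_j\int dq^2\,g_j^2\,|\mathcal V_j-\mathcal V^0_j|^2=\sum_j\|u_j-u_j^0\|^2.\tag{17}$$

For real antisymmetric $N$, let $Y_\pm(N)$ be the Gram matrix of the known functions $y_j=\pm u_j^0+\sum_kN_{jk}a_k$. With $P=S-\Phi$, define

$$\tau_\pm=\inf_N\left\{{\rm Tr}\left[P^{1/2}Y_\pm(N)P^{1/2}\right]^{1/2}-\tfrac12{\rm Tr}\,N^TT\right\}.\tag{18}$$

*If (10) holds, the values of $\varepsilon$ compatible with the data are exactly those with*

$$-2\tau_+\le\varepsilon^2-{\rm Tr}\,P-\sum_j\|u_j^0\|^2\le2\tau_-.\tag{19}$$

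Indeed, the middle expression equals $-2\sum_j(u_j,u_j^0)$. Both it and $T$ depend only on the projection of $u$ on the span of the $a_k$ and $u_k^0$. A projection can be completed to an amplitude with Gram matrix $P$, as in (14), precisely when its own Gram matrix is $\preceq P$. Such projections form a compact convex set $\mathcal U$.

We impose $X-X^T=T$ with the multiplier $N$:

$$\max\Big[\pm\sum_j(u_j,u_j^0)\Big]=\max_{u\in\mathcal U}\,\inf_N\Big[\sum_j(u_j,y_j)-\tfrac12{\rm Tr}\,N^TT\Big].$$

The bracket is affine in each variable and $\mathcal U$ is compact and convex, so the minimax theorem [21] allows the two operations to be exchanged. Regarded as linear maps on $\mathbb R^3$, the elements of $\mathcal U$ are $u=OP^{1/2}$ with $\|O\|\le1$. The maximum of $\sum_j(u_j,y_j)$ is then the sum of the singular values of $yP^{1/2}$, which is the first term in (18). Intermediate values are attained by convexity. This proves (19).

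The lower end of (19) is the smallest hadronic effect that can explain the data for given Wilson coefficients. If theory supplies a bound $\varepsilon\le\varepsilon_{\rm th}$, the coefficients are allowed exactly when (10) holds and this smallest value does not exceed $\varepsilon_{\rm th}$. The upper end bounds duality violation from the data. The infimum is over three real numbers, and every trial $N$ gives a valid bound.

### D. $B\to K\ell^+\ell^-$

Here there is one polarization and no analogue of $T$. For massless leptons, (10) reduces to

$$|C_+|^2\,\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2}{1536\pi^5m_B^3}\int dq^2\,\lambda_K^{3/2}f_+^2\le\Gamma_{\rm bin},\tag{20}$$

with $\lambda_K=\lambda(m_B^2,m_K^2,q^2)$. This elementary upper limit is thus all that the mode provides when the charm loop is arbitrary.

## IV. Predictions

We now take $C_\pm$ and the $F_j$ real, so that $\Phi_{13}=\Phi_{23}=0$. For $j=1,2$, the $(j,3)$ minor of $Q(t)$ is

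$$(P_{jj}+t^2\Phi_{jj})(P_{33}+t^2\Phi_{33})-S_{j3}^2-t^2T_{j3}^2.$$

Dividing by $t^2$ and minimizing over $t$ gives

$$T_{j3}^2\le P_{jj}\Phi_{33}+P_{33}\Phi_{jj}+2\sqrt{\Phi_{jj}\Phi_{33}\left(P_{jj}P_{33}-S_{j3}^2\right)}.\tag{21}$$

This bounds $J_5$ for $j=1$ and the forward-backward asymmetry for $j=2$.

### A. Standard Model

In the SM the matrix $\Phi$ is predicted, and (10) is a test with no adjustable parameter.

Even the form factors can be eliminated, using the neutrino mode as was done for $B\to K$ in [22]. Take $g_j=1$ and $m_\ell=0$. Each neutrino flavor has $A_j^L=2C_LF_j$ and $A_j^R=0$. The transverse $B\to K^*\nu\bar\nu$ rate in the bin, summed over flavors, therefore satisfies $\Phi_{22}+\Phi_{33}=\kappa\Gamma_T^\nu$ with $\kappa=C_{10}^2/(6C_L^2)$. The values $C_{10}=-4.2$ [3] and $C_L=-6.32$ [8] give $\kappa\simeq0.074$.

Dropping $S_{23}$ in (21) and using the Cauchy–Schwarz inequality gives $T_{23}^2\le(P_{22}+P_{33})(\Phi_{22}+\Phi_{33})$. In terms of the charged-lepton rate $\Gamma$ and its transverse fraction $F_T$, we have $|T_{23}|=\frac23|A_{FB}|\Gamma$ and $S_{22}+S_{33}=F_T\Gamma$. It follows that

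$$\left|\frac{2\kappa\,\Gamma_T^\nu}{\Gamma}-F_T\right|\le\sqrt{F_T^2-\tfrac{16}{9}A_{FB}^2}.\tag{22}$$

This prediction holds in every bin and contains no hadronic quantity and no CKM element.

At large $q^2$ it is useful to choose $g_j=g/(\sqrt2F_j)$ with $\int dq^2g^2=1$. Write $c_j=\mathcal V_j/F_j$ and $\langle x\rangle=\int dq^2g^2x$. Then

$$S_{jj}=\langle|c_j|^2\rangle+C_{(j)}^2,\qquad T_{k3}=C_+\langle{\rm Re}\,c_k\rangle+C_-\langle{\rm Re}\,c_3\rangle\quad(k=1,2).\tag{23}$$

In the SM, the mean real part of $c_2$ and $c_3$ is $\bar c=T_{23}/(2C_{10})$, and

$$\left\langle|c_2-\bar c|^2+|c_3-\bar c|^2\right\rangle=S_{22}+S_{33}-2C_{10}^2-2\bar c^2.\tag{24}$$

Three moments thus measure the combined size of all phases, helicity dependence and $q^2$ dependence in the transverse amplitudes, including structure too narrow to resolve.

### B. Models with the SM Operator Basis

Consider theories with $C_{10}'=0$, such as the two-Higgs doublet model of [1]. Then $\Phi=C_{10}^2\hat\Phi$ with $\hat\Phi$ known. For invertible $\hat\Phi$, let $\Lambda(t)$ be the smallest eigenvalue of $\hat\Phi^{-1/2}(S+itT)\hat\Phi^{-1/2}$, which is even in $t$. Eq. (10) reads $\Lambda(t)\ge(1-t^2)C_{10}^2$, so the allowed set is exactly

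$$\sup_{t>1}\frac{\Lambda(t)}{1-t^2}\le C_{10}^2\le\inf_{0\le t<1}\frac{\Lambda(t)}{1-t^2}.\tag{25}$$

The lower limit is positive whenever $T\ne0$. An empty interval would exclude the whole class of models, using only form factor shapes and ratios.

One choice of $w$ in (11) gives a simple formula. Let $S$ be positive definite and $T\neq0$. The vector $b=(T_{23},T_{31},T_{12})$ satisfies $Tb=0$. The problem $iTw=\eta Sw$ has eigenvalues $\eta,-\eta,0$, with $S$-orthonormal eigenvectors $w$, $w^*$ and $b/\sqrt{b^TSb}$. Their completeness gives

$$2\,{\rm Re}(ww^\dagger)=\Pi\equiv S^{-1}-\frac{bb^T}{b^TSb},$$

and the eigenvalues give $\det(S+iT)=(1-\eta^2)\det S$. For this $w$, Eq. (11) reads $(1-{\rm Tr}\,\Pi\Phi)^2+\eta^2\le1$, that is,

$$\left|{\rm Tr}\,\Pi\Phi-1\right|\le\Delta\equiv\sqrt{\frac{\det(S+iT)}{\det S}}.\tag{26}$$

This holds for any $C_\pm$. For $C_{10}'=0$ it becomes

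$$\frac{1-\Delta}{{\rm Tr}\,\Pi\hat\Phi}\le C_{10}^2\le\frac{1+\Delta}{{\rm Tr}\,\Pi\hat\Phi}.\tag{27}$$

At a single $q^2$ the matrix $S+iT$ is a sum of two terms of rank one, one for each lepton chirality. Its determinant vanishes, which is the relation of [10]. Eq. (27) then determines $|C_{10}|$, as expected from the fixed-$q^2$ analysis of [12]. In a finite bin, *the measured violation of that relation is a rigorous bound on the binning error*, whatever resonances the bin contains.

At large $q^2$, heavy quark symmetry makes $S$ nearly singular [3], and it is better to solve (10) directly. Use the weights of Eq. (23). Suppose the data are generated by $C_+=C_-=\bar C$ and a common function $c_j=c(q^2)$, which may be complex and resonant. We ask which trial couplings $C_\pm$ reproduce these data when the trial $\mathcal V_j$ are unrestricted.

Define $\rho=\langle|c|^2\rangle+\bar C^2$ and $h=2\bar C\langle{\rm Re}\,c\rangle/\rho$. Then $S_{jj}=S_{12}=\rho$ and $T_{13}=T_{23}=\rho h$, while $S_{13}=S_{23}=T_{12}=0$. The first two rows of $Q(t)$ coincide. Hence (21), together with $|C_\pm|\le\sqrt\rho$, is also sufficient. Writing $|C_\pm|=\sqrt\rho\,\sin\theta_\pm$ with $0\le\theta_\pm\le\pi/2$, the allowed region is exactly

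$$\sin(\theta_++\theta_-)\ge|h|.\tag{28}$$

For $C_{10}'=0$ this gives

$$\frac{|L-R|}{2}\le|C_{10}|\le\frac{L+R}{2},\qquad L^2=\langle|c-\bar C|^2\rangle,\quad R^2=\langle|c+\bar C|^2\rangle,\tag{29}$$

where $L^2=\rho(1-h)$ and $R^2=\rho(1+h)$ are observable. For $R<L$, the width of the interval is the root-mean-square amplitude for right-handed leptons. That amplitude is small in the SM, through the accidental cancellation noted in [1]. The cancellation that makes $A_{FB}$ large therefore also protects the determination of $|C_{10}|$ from the charm loop.

Table I gives three examples. An analysis that treats $c$ as a real constant returns precisely the two ends of (29). In the second example it would find $|C_{10}|=4.57$ or $3.49$ when the true value is $4.2$, a spurious signal of at least 9%.

### C. Models with Wrong-Chirality Operators

Theories with right-handed flavor-changing couplings, such as the TopColor $Z'$ of [1], have independent $C_+$ and $C_-$. Since $\Phi$ is linear in $(C_+^2,C_-^2)$, the region allowed by (10) is convex in these variables. It is insensitive to the signs of $C_\pm$, and hence to the exchange $C_{10}\leftrightarrow C_{10}'$.

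For the data leading to (28) there is a further degeneracy. The line $\theta_++\theta_-=\pi/2$ is always allowed, and it corresponds to the full circle $C_{10}^2+C_{10}'^2=\rho/2$. Such data alone exclude no value of $C_{10}'/C_{10}$. Using them to discriminate chirality requires either an assumption about the vector amplitude or a second measurement.

The decay $B_s\to\mu^+\mu^-$ provides that measurement, since under our assumptions it determines $|C_-|$. For $\sqrt{1-h^2}\le|C_-|/\sqrt\rho\le|h|$, solving (28) for $\theta_+$ gives

$$\left|\,|C_+|-|h|\sqrt{\rho-C_-^2}\,\right|\le|C_-|\sqrt{1-h^2}.\tag{30}$$

Thus $|C_{10}+C_{10}'|$ is bounded from both sides for an arbitrary charm loop, whereas $B\to K\ell^+\ell^-$ bounds it only from above.

## V. Conclusions

Eq. (10) contains everything that the nine binned angular coefficients of $B\to K^*\ell^+\ell^-$ imply for the couplings when the nonlocal amplitude is unrestricted. It holds in any bin, including bins with resonances. Analyticity and the crossed-channel unitarity bound exclude no point at which it holds strictly. It gives the optimal interval (25) for $|C_{10}|$, the formula (27) with a measurable binning error, and a two-sided limit (30) in the presence of wrong-chirality operators. The large dilepton mass region singled out in [1] remains favorable even when the charm loop is left free.

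These results do not decide whether the present anomaly is a shift in $C_9$. That requires quantitative input on the nonlocal amplitude, and Eqs. (16) and (19) make optimal use of two kinds of such input. We have not fitted data. An application must include the experimental covariance, QED corrections and, except in (22), the form factor errors. Once these are included, a violation of (10) by the SM couplings could not be attributed to the charm loop.

**Table I.** Exact allowed ranges for $\bar C=-4.2$, with $\sigma^2=\langle|c|^2\rangle-\langle{\rm Re}\,c\rangle^2$. The inputs are illustrative and carry no experimental or form factor errors. The first row is close to the SM, the second adds large resonant structure, and the third lowers the vector coupling by one unit.

| $\langle{\rm Re}\,c\rangle$ | $\sigma$ | $\lvert C_{10}\rvert$ from the rate alone | $\lvert C_{10}\rvert$ from (29) | $\lvert C_+\rvert$ from (30), for $\lvert C_-\rvert=4.2$ |
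|---|---|---|---|---|
| 3.8 | 0.3 | 0 – 5.67 | 3.75 – 4.25 | 3.26 – 4.30 |
| 3.8 | 1.0 | 0 – 5.75 | 3.49 – 4.57 | 2.69 – 4.89 |
| 2.8 | 0.3 | 0 – 5.06 | 2.79 – 4.22 | 0.94 – 4.24 |
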